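\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pe}{\mathbf{P}}
\newcommand{\Ee}{\mathbf{E}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ix}{\underline{\xi}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf A short proof of the speed of extinction for continuous state
branching processes in a weakly subcritical L\'evy environment}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Cardona-Tob\'on and Pardo \cite{CP} found the exact decay of the survival
probability of a continuous state branching process in a weakly subcritical
L\'evy environment. We give a short proof of their theorem, with the same
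limiting constant. The error terms are all controlled by one exponential moment
of the environment and its infimum, which we estimate from the Wiener--Hopf
factorisation and the local limit theorem. The proof needs neither processes
conditioned to stay positive forever nor the asymptotics of exponential
functionals. It applies to every branching mechanism that satisfies Grey's
condition and a power bound at zero.
\end{abstract}

\section{Introduction and main results}

This note concerns continuous state branching processes in a L\'evy environment
(CBLEs), which were introduced by He et al.\ \cite{HLX} and by Palau and Pardo
\cite{PP}. Given the environment, the mean of such a process is the exponential
of a L\'evy process $\xi$. The CBLE is \emph{weakly subcritical} when the Laplace
exponent $\Phi$ of $\xi$ has its minimum at a point $\gamma\in(0,1)$. The
probability of being alive at time $t$ is then of order
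$t^{-3/2}e^{\Phi(\gamma)t}$.

This behaviour was first established for stable branching mechanisms, where the
survival probability is the mean of an explicit function of an exponential
functional of $\xi$. B\"oinghoff and Hutzenthaler \cite{BH} and Bansaye et al.\
\cite{BPS13} treated particular environments, and Li and Xu \cite{LX} and Palau
et al.\ \cite{PPS} treated general ones. Explicit formulas are also the basis of
the recent work of Li et al.\ \cite{LZZ} on Yaglom limits. For general mechanisms
there is no such formula. The critical regime was handled by Bansaye et al.\
\cite{BPS21} and the subcritical regimes by Cardona-Tob\'on and Pardo
\cite{CP,CP2}.

The only proof we know for general mechanisms in the weakly subcritical regime is
that of \cite{CP}, which is modelled on the discrete theory of Afanasyev et al.\
\cite{ABKV}. It starts from the estimates of Hirano \cite{H} and proves a
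functional limit theorem for the two ends of the conditioned path. It then uses
martingale convergence in a conditioned environment and a non-degeneracy result
from \cite{BPS21}. Environments with a low infimum are discarded by an estimate
on exponential functionals from \cite{LX}.

Our proof quotes none of these results. Its main tool is the weight
$\exp\{p\xi_t+\eps\inf_{u\le t}\xi_u\}$ with $p<\gamma<p+\eps$. A convolution
equation shows that its mean is of order $t^{-3/2}e^{\Phi(\gamma)t}$. We bound the
errors, path by path, by products of such weights over disjoint time intervals,
and these are independent. The branching enters only through monotonicity
properties of an ordinary differential equation. The limit is shown to exist by
Cauchy's criterion, so no limiting process has to be constructed.

\subsection{Main results}

Let $\varrho\ge0$ and let $\mu$ be a measure on $(0,\infty)$ with
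$\int(y\wedge y^2)\mu(\ud y)<\infty$. As in \cite{CP}, the linear term of the
branching mechanism is included in the drift of $\xi$. What remains is
\[
\psi_0(\lambda)=\varrho^2\lambda^2+\int_{(0,\infty)}(e^{-\lambda y}-1+\lambda y)\,\mu(\ud y).
\]
The function
$\Psi_0(\lambda):=\psi_0(\lambda)/\lambda
=\varrho^2\lambda+\int_0^\infty(1-e^{-\lambda y})\mu(y,\infty)\,\ud y$
is non-decreasing and concave, and it vanishes at $0$. For a c\`adl\`ag path
$\omega$ and $\lambda>0$, let $s\mapsto v_{s,t}(\lambda,\omega)$ be the absolutely
continuous solution on $[0,t]$ of
\begin{equation}\label{ode}
\partial_s v_{s,t}=v_{s,t}\,\Psi_0\big(v_{s,t}\,e^{-\omega_s}\big),\qquad v_{t,t}=\lambda .
\end{equation}
Its increasing limit as $\lambda\to\infty$ is written $v_{s,t}(\infty,\omega)$. We
omit $\omega$ when $\omega=\xi$.

Let $\PP_{(z,x)}$ be the law of the CBLE $Z$ and of $\xi$, started from $z$ and
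$x$. Changing $x$ only translates $\xi$, and we write $\PP_z$ for the law of $Z$.
The only property of $Z$ that we use is
\begin{equation}\label{laplace}
\EE_{(z,x)}\big[\exp\{-\lambda Z_te^{-\xi_t}\}\,\big|\,\xi\big]
=\exp\{-ze^{-x}v_{0,t}(\lambda)\},
\end{equation}
see \cite[Theorem 3.4]{HLX} or \cite[Proposition 2]{PP}. For $\lambda=\infty$ the
right-hand side is $\PP_{(z,x)}(Z_t=0\,|\,\xi)$.

The law of $\xi$ alone is denoted by $\Pe_x$, with $\Pe=\Pe_0$. We set
\[
\Phi(\theta)=\log\Ee[e^{\theta\xi_1}],\qquad \ix_t=\inf_{u\le t}\xi_u,\qquad
B_t=\{\ix_t>0\}.
\]
Throughout, $\xi$ is not a compound Poisson process, and it is non-lattice, which
means that $|\Ee[e^{i\theta\xi_1}]|<1$ for $\theta\ne0$. The hypotheses are
\begin{gather}
\Phi<\infty\text{ on }[0,\vartheta]\text{ for some }\vartheta>1,\quad
\Phi'(\gamma)=0\text{ for some }\gamma\in(0,1);\tag{\bf H1}\label{H1}\\
\Psi_0(\lambda)=O(\lambda^{\delta})\text{ as }\lambda\downarrow0,
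\text{ for some }\delta>0;\tag{\bf H2}\label{H2}\\
\int^\infty\frac{\ud\lambda}{\psi_0(\lambda)}<\infty
\qquad\text{(Grey's condition).}\tag{\bf H3}\label{H3}
\end{gather}
The Esscher transform $\Pe^{(\gamma)}_x$ has density
$e^{\gamma(\xi_t-x)-t\Phi(\gamma)}$ with respect to $\Pe_x$ up to time $t$. Under
$\Pe^{(\gamma)}$, the variable $\xi_1$ is centred with variance $\Phi''(\gamma)$.
Let $\kappa,\widehat\kappa$ be the exponents of the ascending and descending
ladder processes under $\Pe^{(\gamma)}$, and let $U,\widehat U$ be the renewal
functions of the ladder heights (see Section~\ref{prelim}). Finally, put
\[
A_\gamma=\frac1{\sqrt{2\pi\Phi''(\gamma)}},\qquad
h(x)=\frac{A_\gamma}{\gamma\kappa(0,\gamma)}\,e^{\gamma x}\widehat U(x).
\]

The first result describes the process in a favourable environment.

\begin{theorem}\label{thm1}
Assume \eqref{H1} and \eqref{H2}, and let $z,x>0$. Under
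$\PP_{(z,x)}(\,\cdot\,|B_t)$, the law of $Z_te^{-\xi_t}$ converges, as
$t\to\infty$, to that of a finite random variable $Q$ with $\PP(Q>0)>0$. The limit
\[
\mathfrak b(z,x)=\lim_{t\to\infty}\PP_{(z,x)}(Z_t>0\,|\,B_t)
\]
exists. It equals $\PP(Q>0)$ if \eqref{H3} holds, and $1$ otherwise.
\end{theorem}

The conditioning event satisfies Hirano's estimate
\begin{equation}\label{hirano}
\Pe_x(B_t)\sim h(x)\,t^{-3/2}e^{\Phi(\gamma)t},\qquad t\to\infty,
\end{equation}
which we prove again in Lemma~\ref{lem:hirano}. The main theorem says that the
survival probability has the same order.

\begin{theorem}[Weakly subcritical regime]\label{thm2}
Assume \eqref{H1}, \eqref{H2} and \eqref{H3}. For every $z>0$,
\[
\lim_{t\to\infty}t^{3/2}e^{-\Phi(\gamma)t}\,\PP_z(Z_t>0)=\mathfrak B(z):=
\frac{A_\gamma}{\gamma\kappa(0,\gamma)}
\lim_{x\to\infty}\mathfrak b(z,x)e^{\gamma x}\widehat U(x),
\]
and $0<\mathfrak B(z)<\infty$.
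\end{theorem}

\noindent{\bf Some comments about the results.}
Theorem~\ref{thm2} contains Theorem 1.3 of \cite{CP}. (We use the numbering of the
arXiv version, where the factor $t^{3/2}$ is misprinted as $t^{-3/2}$.) There
$\psi_0(\lambda)=\lambda^{1+\beta}\ell(\lambda)$, with $\beta\in(0,1]$ and $\ell$
slowly varying at $0$ and bounded below by a positive constant. Slow variation
gives \eqref{H2} for any $\delta<\beta$, and the lower bound gives \eqref{H3}. The
constant $A_\gamma$ of \cite{CP} has a further factor, which equals $1$ because
$\Pe(\xi_t=0)=0$ for almost every $t$ when $\xi$ is not compound Poisson.
Theorem~\ref{thm1} corresponds to Theorem 1.2 of \cite{CP}. The expression of
$\mathfrak b(z,x)$ through conditioned processes is recovered, under \eqref{H3}, in
Section~\ref{stable}.

The non-lattice condition is implicit in \cite{CP}. It is a hypothesis of the
results from \cite{H,LX} quoted there, including \eqref{hirano}; see
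\cite[Condition 2.8]{LX}. It cannot be omitted: Section~\ref{lattice} gives a
lattice example in which \eqref{hirano} is false and $\mathfrak b(z,x)$ does not
exist.

Several ideas below are borrowed. Splitting according to the infimum of the
environment is the strategy of \cite{LX,BPS21,CP}. That the middle of the time
interval can be neglected comes from \cite{ABKV} and
\cite[Lemmas 2.2 and 2.3]{CP}. For random walks, it is classical to derive
$n^{-3/2}$ estimates from Spitzer's identity and the local limit theorem, see
\cite{LP,ABKV}. A convolution relation close to \eqref{conv} was used by Xu
\cite{X} for heavy-tailed L\'evy processes. The role of Grey's condition for CBLEs
goes back to \cite[Theorem 4.1]{HLX}. What we add is the use of a single weight
for all the estimates, in particular for Lemma~\ref{lem:low}, and an approximation
that is uniform in $\lambda\in(0,\infty]$ and so applies to the survival
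probability itself.

\section{Proofs}

The two theorems are proved in Sections~\ref{prelim}--\ref{pf2}. The last two
subsections are complements. The letter $C$ denotes finite constants that never
depend on time variables. We write
\[
r(t)=(1+t)^{-3/2}e^{\Phi(\gamma)t}.
\]
Since one of $u$ and $t-u$ is at least $t/2$, we have, for $0\le s\le t/2$ and
$n\ge1$,
\begin{equation}\label{subexp}
\int_s^{t-s}r(u)r(t-u)\,\ud u\le \frac{C\,r(t)}{\sqrt{1+s}},\qquad
\sum_{k=0}^{n-1}r(k)r(n-1-k)\le C\,r(n).
\end{equation}

\subsection{Preliminaries on L\'evy processes}\label{prelim}

We use two classical results, both under $\Pe^{(\gamma)}$. For $a,b>0$, let
\[
w(t)=\Ee^{(\gamma)}\big[e^{a\ix_t-b(\xi_t-\ix_t)}\big],\qquad
g(t)=\Ee^{(\gamma)}\big[e^{a\xi_t}\wedge e^{-b\xi_t}\big].
\]
The first result is the Wiener--Hopf factorisation, combined with Fristedt's
formula \cite[Section VI.2]{B}. We normalise local times as in \cite{H,LX}, so that
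$\kappa(1,0)=\widehat\kappa(1,0)=1$. Then, for $q>0$,
\begin{equation}\label{WH}
\int_0^\infty e^{-qt}w(t)\,\ud t=\frac1{\widehat\kappa(q,a)\kappa(q,b)}
=\exp\Big\{\int_0^\infty\big(e^{-qt}g(t)-e^{-t}\big)\frac{\ud t}t\Big\}.
\end{equation}
The renewal functions are positive and continuous on $(0,\infty)$ (see \cite{CD}),
and
\[
\int_0^\infty e^{-by}U(y)\,\ud y=\frac1{b\kappa(0,b)}<\infty,\qquad
\int_0^\infty e^{-ay}\widehat U(y)\,\ud y=\frac1{a\widehat\kappa(0,a)}<\infty .
\]
In particular $\mu_\gamma(\ud y)=\gamma\kappa(0,\gamma)e^{-\gamma y}U(y)\,\ud y$ is a
probability measure on $(0,\infty)$.

The second result is the local limit theorem of Stone \cite{S}. For each $l>0$, as
the integer $n$ tends to infinity,
\[
\sup_{y\in\mathbb R}\Big|\sqrt n\,\Pe^{(\gamma)}\big(\xi_n\in[y,y+l)\big)
-lA_\gamma e^{-y^2/(2n\Phi''(\gamma))}\Big|\longrightarrow0 .
\]
Conditioning on the tight variable $\xi_t-\xi_{\lfloor t\rfloor}$, we see that
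$\sqrt t\,\Pe^{(\gamma)}(\xi_t\in[y,y+l))$ is bounded in $(t,y)$ and tends to
$lA_\gamma$ for each $y$. Upper and lower Riemann sums for $e^{ay}\wedge e^{-by}$
then give
\begin{equation}\label{llt}
\sup_{t>0}\sqrt t\,g(t)<\infty,\qquad
\lim_{t\to\infty}\sqrt t\,g(t)=A_\gamma\,\frac{a+b}{ab}.
\end{equation}

\begin{lemma}\label{lem:w}
For all $a,b>0$,
\[
\lim_{t\to\infty}t^{3/2}w(t)=\frac{A_\gamma\,(a+b)}{a\widehat\kappa(0,a)\,b\kappa(0,b)}.
\]
\end{lemma}

\begin{proof}
Letting $q\downarrow0$ in \eqref{WH} gives
$\int_0^\infty w(t)\,\ud t=1/(\widehat\kappa(0,a)\kappa(0,b))<\infty$.
Differentiating \eqref{WH} in $q$ shows that the two sides of
\begin{equation}\label{conv}
t\,w(t)=\int_0^tw(u)g(t-u)\,\ud u
\end{equation}
have the same Laplace transform. Both are continuous, so \eqref{conv} holds for
every $t$. Multiply it by $\sqrt t$ and cut the integral at $t/2$. By \eqref{llt}
and dominated convergence, the part over $[0,t/2]$ is bounded and tends to the
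stated limit. The part over $[t/2,t]$ is at most $Ct^{-1/2}w^*(t)$, where
$w^*(t)=\sup_{u\le t}u^{3/2}w(u)\le t^{3/2}$. Hence
$t^{3/2}w(t)\le C+w^*(t)/2$ for all $t$. It follows that $w^*\le 2C$, so the second
part tends to $0$.
\end{proof}

The next lemma is due to Hirano \cite{H}. It contains \eqref{hirano}.

\begin{lemma}\label{lem:hirano}
For $x>0$, the measures $r(t)^{-1}\Pe_x(\xi_t\in\ud y,\,B_t)$ converge weakly to
$h(x)\mu_\gamma(\ud y)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Fix $b\ge\gamma$. The function
$G_t(x)=t^{3/2}\Ee^{(\gamma)}[e^{-b\xi_t};\,\ix_t>-x]$ is non-decreasing. By Fubini's
theorem and Lemma~\ref{lem:w}, for every $a>0$,
\[
\int_0^\infty e^{-(a+b)x}G_t(x)\,\ud x=\frac{t^{3/2}w(t)}{a+b}\longrightarrow
\frac{A_\gamma}{b\kappa(0,b)}\int_0^\infty e^{-ax}\widehat U(x)\,\ud x .
\]
The extended continuity theorem for Laplace transforms \cite[Section XIII.1]{F}
gives $G_t(x)\to A_\gamma e^{bx}\widehat U(x)/(b\kappa(0,b))$ for all $x>0$. Undoing
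the Esscher transform, this reads
\[
r(t)^{-1}\Ee_x\big[e^{-(b-\gamma)\xi_t};B_t\big]\longrightarrow
h(x)\int e^{-(b-\gamma)y}\mu_\gamma(\ud y).
\]
Since $b\ge\gamma$ is arbitrary, the lemma follows.
\end{proof}

We now introduce the weight. Fix $\eps\in(0,\delta]$ with
$8\eps\le\gamma\wedge(1-\gamma)$ and put $p=\gamma-\eps/2$, so that $p>0$ and
$p+2\eps\le1$. For $s\le t$ define
\[
W_{s,t}=\exp\Big\{p(\xi_t-\xi_s)+\eps\inf_{s\le u\le t}(\xi_u-\xi_s)\Big\}.
\]
It depends only on the increments of $\xi$ on $[s,t]$. With $a=b=\eps/2$ we have
$\Ee[W_{0,t}]=e^{\Phi(\gamma)t}w(t)$, so Lemma~\ref{lem:w} yields
\begin{equation}\label{W}
\Ee[W_{s,t}]\le C\,r(t-s).
\end{equation}
If $\xi_0=x>0$ and $B_t$ occurs, then $e^{p\xi_t}\le e^xW_{0,t}$, and
$e^{-\eps\xi_u}\le e^xW_{0,u}W_{u,t}$ for $u\le t$. Hence, with $C$ independent of
$x$,
\begin{gather}
\Pe_x(B_t)\le\Ee_x[e^{p\xi_t};B_t]\le Ce^x\,r(t),\label{end}\\
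\Ee_x[e^{-\eps\xi_u};B_t]\le Ce^x\,r(u)\,r(t-u).\label{mid}
\end{gather}

Lastly, we need the supremum and the oscillation over a unit interval,
\[
M_u=\sup_{[u,u+1]}\xi,\qquad O_u=M_u-\inf_{[u,u+1]}\xi .
\]
By Doob's $L^2$ inequality, for any L\'evy process and real $\theta$, the variable
$\sup_{u\le1}e^{\theta\xi_u}$ is integrable whenever $e^{\theta\xi_1}$ is. We apply
this under $\Pe$ with $\theta=p$, and under $\Pe^{(\gamma)}$ with
$\theta=\pm8\eps$, to obtain
\begin{equation}\label{moments}
\Ee[e^{pM_0}]<\infty,\qquad
\Ee[e^{p\xi_1+3\eps O_0}]\le
e^{\Phi(\gamma)}\,\Ee^{(\gamma)}\Big[\sup_{u\le1}e^{8\eps|\xi_u|}\Big]<\infty .
\end{equation}

\subsection{Proof of Theorem \ref{thm1}}

We begin with some deterministic facts. The right-hand side of \eqref{ode} is
non-negative, locally Lipschitz in $v_{s,t}$ and non-increasing in $\omega_s$. By
uniqueness and comparison, $v_{s,t}=v_{s,u}\circ v_{u,t}$ for $s\le u\le t$, and
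$v_{s,t}(\lambda,\omega)$ is non-decreasing in each of $s$, $\lambda$ and $\omega$.
These properties extend to $\lambda=\infty$. For finite $\lambda$,
\begin{equation}\label{expform}
v_{s,t}(\lambda)=\lambda\exp\Big\{-\int_s^t
\Psi_0\big(v_{u,t}(\lambda)e^{-\xi_u}\big)\,\ud u\Big\},
\end{equation}
so $v_{s,t}(\lambda)/\lambda$ is non-increasing in $\lambda$.

For a constant path $\omega\equiv m$, the function $y(s)=e^{-m}v_{s,t}$ solves
$y'=\psi_0(y)$. Under \eqref{H3}, define $c$ by
$\int_c^\infty\ud y/\psi_0(y)=1$. Then $v_{u,u+1}(\infty,m)=ce^m$, and comparison
with $m=M_u$ gives
\begin{equation}\label{grey}
v_{s,t}(\lambda)\le v_{u,u+1}(\infty)\le c\,e^{M_u},
\qquad s\le u\le t-1,\quad\lambda\in(0,\infty].
\end{equation}
If \eqref{H3} fails, comparison with $m=\ix_t$ gives $v_{0,t}(\infty)=\infty$. In
that case $Z_t>0$ almost surely and $\mathfrak b(z,x)=1$.

Fix $z,x>0$; in this subsection constants may depend on them. By
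Lemma~\ref{lem:hirano} and monotonicity in $t$, we have $\Pe_x(B_t)\ge r(t)/C$ for
all $t$. Thus \eqref{mid} and \eqref{subexp} give, for $0\le s\le t/2$,
\begin{equation}\label{J}
\Ee_x[J_{s,t}\,|\,B_t]\le\frac C{\sqrt{1+s}},\qquad\text{where}\quad
J_{s,t}=\int_s^{t-s}e^{-\eps\xi_u}\,\ud u .
\end{equation}
Let $F(y)=1-\exp\{-ze^{-x}y\}$ and put
\[
\pi_t(\lambda)=F\big(v_{0,t}(\lambda)\big),\qquad
\pi_{s,t}(\lambda)=F\big(v_{0,s}(v_{t-s,t}(\lambda))\big).
\]
By \eqref{laplace}, the quantity to study is $\Ee_x[\pi_t(\lambda)\,|\,B_t]$.
Replacing $\pi_t$ by $\pi_{s,t}$ amounts to switching off the branching during
$[s,t-s]$. The next lemma shows that this changes little.

\begin{lemma}\label{lem:middle}
Let $\lambda\in(0,\infty)$. For $1\le s\le t/2$,
\[
0\le\Ee_x\big[\pi_{s,t}(\lambda)-\pi_t(\lambda)\,\big|\,B_t\big]\le Cs^{-p/4}.
\]
Under \eqref{H3}, this holds for all $\lambda\in(0,\infty]$, with $C$ independent
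of $\lambda$.
\end{lemma}

\begin{proof}
Let $\Lambda=ce^{M_{t-1}}$ under \eqref{H3}, and $\Lambda=\lambda$ otherwise. In both
cases $v_{u,t}(\lambda)\le\Lambda$ for $u\le t-1$, and
$\Ee_x[\Lambda^p\,|\,B_t]\le C$. In the first case this follows from \eqref{grey},
\eqref{end} and \eqref{moments}, because
\[
\Ee_x[e^{pM_{t-1}};B_t]\le\Ee_x[e^{p\xi_{t-1}};B_{t-1}]\,\Ee[e^{pM_0}]\le Cr(t).
\]
By \eqref{ode}, $v_{s,t}(\lambda)=e^{-D}v_{t-s,t}(\lambda)$, where
$D=\int_s^{t-s}\Psi_0(v_{u,t}(\lambda)e^{-\xi_u})\,\ud u$. Concavity and \eqref{H2}
give $\Psi_0(\Lambda y)\le(1+\Lambda)\Psi_0(y)\le C(1+\Lambda)y^\eps$ for $y\le1$.
Hence $D\le C(1+\Lambda)J_{s,t}$ on $B_t$.

The function $H=F\circ v_{0,s}$ is non-decreasing, and $H(y)/y$ is non-increasing,
since both $F$ and $v_{0,s}$ have these properties. Therefore
$e^{-D}\pi_{s,t}\le\pi_t\le\pi_{s,t}\le1$. On $B_t$ we obtain
\[
0\le\pi_{s,t}-\pi_t\le1\wedge D\le\ind_{\{\Lambda>s^{1/4}\}}+Cs^{1/4}J_{s,t}.
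\]
Markov's inequality and \eqref{J} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix $s\ge1$ and $\lambda>0$, allowing $\lambda=\infty$ under \eqref{H3}. Let $\xi'$
be an independent copy of $\xi$ started from $0$, which stands for the increments
after time $t-s$. Define the random function
\[
f(y)=F\Big(v_{0,s}\big(v_{0,s}(\lambda,y+\xi'),\,\xi\big)\Big)\,
\ind_{\{y+\inf_{u\le s}\xi'_u>0\}} .
\]
It does not depend on $t$. It takes values in $[0,1]$ and is non-decreasing, so it
is continuous $\mu_\gamma$-almost everywhere. By the Markov property at times $s$
and $t-s$,
\[
\Ee_x[\pi_{s,t}(\lambda);B_t]=
\Ee_x\Big[\ind_{B_s}\int f(y)\,\Pe_{\xi_s}(\xi_{t-2s}\in\ud y,\,B_{t-2s})\Big].
\]
After division by $r(t-2s)$, the inner integral converges by
Lemma~\ref{lem:hirano}. By \eqref{end} it is at most $Ce^{\xi_s}$, which is
integrable. Hence
\begin{equation}\label{Ls}
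\lim_{t\to\infty}\Ee_x[\pi_{s,t}(\lambda)\,|\,B_t]=L_s(\lambda):=
\frac{e^{-2s\Phi(\gamma)}}{h(x)}\,
\Ee_x\Big[\ind_{B_s}h(\xi_s)\int f\,\ud\mu_\gamma\Big].
\end{equation}
By Lemma~\ref{lem:middle}, the upper and lower limits of
$\Ee_x[\pi_t(\lambda)\,|\,B_t]$ are both within $Cs^{-p/4}$ of $L_s(\lambda)$. As $s$
is arbitrary, the limits
\[
L(\lambda):=\lim_{t\to\infty}\Ee_x[\pi_t(\lambda)\,|\,B_t]=\lim_{s\to\infty}L_s(\lambda)
\]
exist and agree. Since $\pi_t(\lambda)\le z\lambda$, we have $L(0+)=0$. By
\eqref{laplace}, this proves convergence in law to a finite variable $Q$ with
Laplace transform $1-L$.

On $B_t$, \eqref{expform} and \eqref{H2} give $v_{0,t}(1)\ge e^{-CJ_{0,t}}$. By
\eqref{J}, $J_{0,t}$ is below a fixed constant with conditional probability at
least $1/2$. Thus $\PP(Q>0)\ge L(1)>0$.

Under \eqref{H3}, the case $\lambda=\infty$ shows that $\mathfrak b(z,x)=L(\infty)$
exists. By monotone convergence, $L_s(\lambda)\uparrow L_s(\infty)$ as
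$\lambda\to\infty$. Since $L_s\to L$ uniformly on $(0,\infty]$, we conclude that
$L(\infty)=\lim_{\lambda\to\infty}L(\lambda)=\PP(Q>0)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}\label{pf2}

It remains to discard the environments with a low infimum. To survive, the
population must get through the unit interval containing the infimum, and also
through the last unit interval. We apply \eqref{grey} to both.

\begin{lemma}\label{lem:low}
Under the hypotheses of Theorem \ref{thm2}, for every $z>0$,
\[
R(x):=\sup_{t\ge2}\frac{\PP_{(z,0)}(Z_t>0,\ \ix_t\le-x)}{r(t)}\longrightarrow0
\qquad\text{as }x\to\infty .
\]
\end{lemma}

\begin{proof}
Let $n=\lfloor t\rfloor-1$ and $\pi=\PP_{(z,0)}(Z_t>0\,|\,\xi)$. By \eqref{laplace}
and \eqref{grey}, $\pi\le zce^{M_k}$ for $k=0,\dots,n$. Choose $k<n$ such that the
infimum of $\xi$ on $[k,k+1]$ equals $\ix_n$. Then $M_k=\ix_n+O_k$. Since
$\pi\le1$ and $p+2\eps\le1$,
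\[
\pi\le\pi^p\,\pi^{2\eps}\le C\exp\{pM_n+2\eps\ix_n+2\eps O_k\}.
\]
Moreover $\ix_n\le\ix_k$ and
$\inf_{k+1\le u\le n}(\xi_u-\xi_{k+1})\ge\ix_n-M_k=-O_k$. Summing over the possible
values of $k$, we get
\[
\pi\,e^{-\eps\ix_n}\le C\sum_{k=0}^{n-1}
W_{0,k}\cdot e^{p(\xi_{k+1}-\xi_k)+3\eps O_k}\cdot W_{k+1,n}\cdot e^{p(M_n-\xi_n)} .
\]
The four factors of each term are independent. By \eqref{W}, \eqref{moments} and
\eqref{subexp},
\begin{equation}\label{key}
\Ee\big[\pi\,e^{-\eps\ix_n}\big]\le C\sum_{k=0}^{n-1}r(k)r(n-1-k)\le Cr(t).
\end{equation}
Now let $0<y<x$. If $\ix_t\le-x$, then either $\ix_n\le-y$, or $\ix_n>-y$ and
$\inf_{n\le u\le n+2}(\xi_u-\xi_n)\le y-x$. We use \eqref{key} in the first case,
and \eqref{end} and independence in the second. This gives
\[
R(x)\le Ce^{-\eps y}+Ce^y\,\Pe(\ix_2\le y-x),
\]
with $C$ independent of $x$ and $y$. Let $x\to\infty$ and then $y\to\infty$.
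\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Theorem~\ref{thm1} and Lemma~\ref{lem:hirano}, for every $x>0$,
\[
\frac{\PP_{(z,0)}(Z_t>0,\ \ix_t>-x)}{r(t)}=\frac{\PP_{(z,x)}(Z_t>0,\ B_t)}{r(t)}
\longrightarrow\mathfrak b(z,x)h(x)>0 .
\]
In particular $\mathfrak b(z,x)h(x)$ is non-decreasing in $x$, so it has a limit
$\mathfrak B(z)>0$. Furthermore,
\[
\mathfrak b(z,x)h(x)\le\liminf_{t\to\infty}\frac{\PP_z(Z_t>0)}{r(t)}
\le\limsup_{t\to\infty}\frac{\PP_z(Z_t>0)}{r(t)}\le\mathfrak b(z,x)h(x)+R(x).
\]
By Lemma~\ref{lem:low}, the right-hand side is finite for some $x$, and so
$\mathfrak B(z)<\infty$. Letting $x\to\infty$ proves the theorem.
\end{proof}

\subsection{The limiting constant and the stable case}\label{stable}

Assume \eqref{H3}. For comparison with \cite{CP}, we rewrite \eqref{Ls} in terms of
conditioned processes (see \cite{CD}). Let $\xi^\uparrow$ be $\xi$ conditioned to stay
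positive: up to time $s$, its law has density
$\ind_{B_s}\widehat U(\xi_s)/\widehat U(x)$ with respect to $\Pe_x^{(\gamma)}$. Let
$\eta$ be an independent process with initial law $\mu_\gamma$, obtained in the same
way from the dual process $-\xi$ and the function $U$.

In \eqref{Ls}, the factor $e^{-s\Phi(\gamma)}\ind_{B_s}h(\xi_s)/h(x)$ turns $\xi$ into
$\xi^\uparrow$. For the other end of the path, let $G\ge0$ be a functional of a path
on $[0,s]$, and write $\eta^{(s)}_u=\eta_{(s-u)-}$. The Esscher transform and time
reversal under Lebesgue measure \cite[Lemma II.2]{B} give
\begin{align*}
e^{-s\Phi(\gamma)}\int\Ee_y[G(\xi);B_s]\,\mu_\gamma(\ud y)
&=\gamma\kappa(0,\gamma)\int_0^\infty
U(y)\,\Ee^{(\gamma)}_y\big[G(\xi)e^{-\gamma\xi_s};B_s\big]\,\ud y\\
&=\EE\big[G(\eta^{(s)})\big].
\end{align*}
Consequently
\[
\mathfrak b(z,x)=1-\lim_{\lambda\to\infty}\lim_{s\to\infty}
\EE\Big[\exp\Big\{-ze^{-x}\,
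v_{0,s}\big(v_{0,s}(\lambda,\eta^{(s)}),\,\xi^\uparrow\big)\Big\}\Big].
\]
By \eqref{laplace}, this is the formula of \cite[Theorem 1.2]{CP}, provided that the
dual path in the variable $\widehat W_s(\lambda)$ there is read backwards from
time $s$.

If $\psi_0(\lambda)=C_0\lambda^{1+\beta}$, then
$v_{0,s}(\lambda,\omega)^{-\beta}
=\lambda^{-\beta}+\beta C_0\int_0^se^{-\beta\omega_u}\,\ud u$,
and the direction of time plays no role. Bounded convergence gives the expression
found in \cite{LX,CP},
\[
\mathfrak b(z,x)=\EE\Big[1-\exp\Big\{-ze^{-x}\Big(\beta C_0\int_0^\infty
\big(e^{-\beta\xi^\uparrow_u}+e^{-\beta\eta_u}\big)\,\ud u\Big)^{-1/\beta}\Big\}\Big].
\]

\subsection{A lattice example}\label{lattice}

Take $\psi_0(\lambda)=\lambda^2$ and $\xi_t=1+N_t-t$, where $N$ is a Poisson process
of rate $1/2$. All the hypotheses hold, with $\gamma=\log2$, except the non-lattice
condition. The first time $\tau$ at which $\xi$ hits $0$ is an integer. Hence $B_t$
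is almost surely the same event for all $t\in[n,n+1)$. Since $\Phi(\gamma)<0$, this
rules out \eqref{hirano}.

The limit $\mathfrak b(z,1)$ does not exist either. The bounds \eqref{end} and
\eqref{mid} used only $g(t)\le Ct^{-1/2}$, which holds here by Stirling's formula.
By the ballot theorem and Stirling's formula,
\[
\Pe_1(\tau=n+1)=\frac{\Pe(N_{n+1}=n)}{n+1}\ge r(n)/C .
\]
Let $I_t=\int_0^te^{-\xi_u}\,\ud u$. It follows that, for a large fixed $K$, the event
$\{\tau=n+1,\ I_n\le K\}$ has probability bounded away from $0$ given $B_n$. On this
event $\xi\le1$ on $[n,n+1]$, so $I_{n+1/2}\ge I_n+1/(2e)$. Finally,
$\PP_{(z,1)}(Z_t>0\,|\,\xi)=1-\exp\{-z/(eI_t)\}$. Therefore
$\PP_{(z,1)}(Z_t>0\,|\,B_t)$ decreases by at least a fixed positive amount between
$t=n$ and $t=n+1/2$, for every $n\ge1$.

\end{document}
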